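\documentclass{article}
\usepackage{amsmath, amssymb, amsthm, fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}

\newcommand{\diam}{\delta(\mathcal{A}(G))}
\newcommand{\len}{\mathrm{len}}
\newcommand{\ent}{\mathrm{ent}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}

\title{The diameter of every graph associahedron, up to a constant factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The vertices of the graph associahedron of a connected graph $G$ are the search trees on $G$, and its edges are the rotations between them. We determine the diameter of this polytope for every graph, up to an absolute constant factor. It is the least cost of dismantling $G$ by moves that delete two vertices together with all the cut vertices between them. A move costs the size of the component it acts on, plus an entropy term. As consequences, we obtain a closed formula for all trees, and we show that the diameter has the order of the minimum total depth of a search tree for cubic graphs and for graphs without long induced paths.
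\end{abstract}

\sloppy

\section{Introduction}

Graph associahedra~\cite{CD06,P09} form a family of polytopes, one for each graph, that includes the permutohedra and the classical associahedra. The diameter is quadratic in the dimension for the former and linear for the latter~\cite{STT88,P14}. It is natural to ask which features of the graph decide where the diameter falls between these extremes. Cardinal, Pournin, and Valencia-Pabon~\cite{CPV22} studied this question through tree-depth, treewidth, and pathwidth. These parameters bound the worst case over a class of graphs, but they do not determine the diameter for a given graph. Here we introduce an invariant that does.

\subsection{Search trees and rotations}

Throughout, $G=(V,E)$ is a connected graph on $n\geq2$ vertices. A \emph{search tree} on $G$ consists of a root $v\in V$ attached to search trees on the components of $G-v$. An ordering $\sigma$ of $V$ defines a search tree $T_\sigma$, in which each root is the first vertex of its component. The orderings that define a given tree are its linear extensions.

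Suppose that we exchange two consecutive vertices $u,v$ of $\sigma$, and let $U$ be the set of vertices before them. If $u$ and $v$ lie in different components of $G-U$, the tree does not change, and we call the exchange \emph{free}. Otherwise the tree undergoes a \emph{rotation} of the pair $uv$. Every sequence of rotations is realized by such exchanges, with free exchanges in between. The skeleton of the \emph{graph associahedron} $\mathcal A(G)$ is the rotation graph of the search trees on $G$. We denote its diameter by $\diam$.

\subsection{Related works}

Manneville and Pilaud~\cite{MP15} proved that $|E|\leq\diam\leq\binom n2$. Exact or asymptotically exact values are known for paths~\cite{STT88,P14}, cycles~\cite{P17}, stars~\cite{MP15}, complete split graphs, and some complete bipartite graphs~\cite{CPV22,GPT24}. Cardinal, Langerman, and P\'erez-Lantero~\cite{CLP18} showed that the maximum over all trees is $\Theta(n\log n)$. It is shown in~\cite{CPV22} that the diameter is $\Theta(|E|)$ for trivially perfect graphs, and at most $2n$ times the tree-depth in general.

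The closest result to ours is that of Berendsohn~\cite{B22}, who determined the diameter for every caterpillar, up to a constant factor, in terms of the entropy of the distribution of its legs (see also~\cite{B24}). To our knowledge, no such formula was available for all trees. The complexity of computing rotation distances is studied in~\cite{I23,CSSV25,D26}.

\subsection{Dismantlings}

Let $C\subseteq V$ be connected and let $x,y\in C$, possibly equal. Denote by $s_1=x,s_2,\ldots,s_r=y$ the vertices that lie on every path from $x$ to $y$ in $G[C]$, in the order in which they occur. A \emph{move} on $C$ deletes these $r$ vertices. Among them, each remaining component has either one neighbor or two consecutive neighbors. The \emph{group} $B_i$ is the union of the components whose first such neighbor is $s_i$. Writing $n_i=|B_i|$, we define the \emph{cost} of the move as
$$
|C|+\sum_{i:\,n_i>0}n_i\log\frac{|C|}{n_i}.
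$$
All logarithms are in base two. A move with $x=y$ deletes a single vertex and costs at most $2|C|$.

\begin{definition}
A \emph{dismantling} of $G$ makes a move on $V$ and then dismantles each remaining component. The least total cost of a dismantling of $G$ is denoted by $\psi(G)$.
\end{definition}

The sets on which a dismantling $\cD$ makes its moves are its \emph{pieces}. We write its cost as $\len(\cD)+\ent(\cD)$, where $\len(\cD)$ is the sum of the sizes of the pieces and $\ent(\cD)$ is the sum of the entropy terms.

\subsection{Our results}

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ such that every connected graph $G$ on at least two vertices satisfies
$$
c\,\psi(G)\leq\diam\leq16\,\psi(G).
$$
\end{theorem}

For trees, the answer is explicit. Root the tree anywhere, and link each inner vertex to a child with a largest subtree, its \emph{heavy child}. These links partition the vertices into \emph{heavy paths}. Let $\ell_v$ be the total size of the subtrees at the other children of $v$. Let $h_v$ be the size of the subtree at the top of the heavy path through $v$.

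\begin{theorem}\label{thm:trees}
For every tree $G$,
$$
\diam=\Theta\Bigl(n+\sum_{v:\,\ell_v>0}\ell_v\log\frac{2h_v}{\ell_v}\Bigr).
$$
\end{theorem}

This expression can be evaluated in linear time. It contains the bounds of~\cite{CLP18} and~\cite{B22} as special cases.

For many graphs, single-vertex moves suffice. Let $\Phi(G)$ be the minimum, over the search trees on $G$, of the sum of the depths of the vertices, where the root has depth one.

\begin{theorem}\label{thm:depth}
If the induced paths of $G$ have at most $L$ vertices, then $\psi(G)/2\leq\Phi(G)\leq5\psi(G)+n\log L$. Moreover, for fixed $t$, we have $\diam=\Theta(\Phi(G))$ for graphs with no induced path on $t$ vertices, and for graphs whose degrees all lie between $3$ and $t$.
\end{theorem}

The upper bound in Theorem~\ref{thm:main} is proved in Section~\ref{sec:upper}. Our lower bounds come from an area inequality, given in Section~\ref{sec:area}. In Section~\ref{sec:entropy}, we use it to bound the entropy terms of an arbitrary dismantling. It then remains to find a dismantling with $\len(\cD)=O(\diam)$. Section~\ref{sec:thin} shows how to delete a constant fraction of a subgraph while keeping its connectivity. Section~\ref{sec:lower} uses these deletions to build two search trees that are far apart at all scales simultaneously, and shows that the contributions of the scales add up. Theorem~\ref{thm:depth} is proved in Section~\ref{sec:depth}.

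The letters $c$ and $K$ denote positive absolute constants that may change from one occurrence to the next. We write $N(C)$ for the set of vertices outside $C$ with a neighbor in $C$.

\section{Upper bound}\label{sec:upper}

The proof follows the plan used for caterpillars in~\cite{B22}: sink a path to the bottom of the search tree, rebalance it there, and lift it back.

\begin{proposition}\label{prop:upper}
$\diam\leq16\,\psi(G)$.
\end{proposition}
\begin{proof}
Consider a move on $V$. Give $s_i$ the weight $w_i=n_{i-1}+n_i+1$, where $n_0=0$. The total weight is at most $2n$. Choosing weighted medians gives a binary search tree $T^*$ on $s_1,\ldots,s_r$ in which $s_i$ has depth at most $2+\log(n/w_i)$. Hence
\begin{equation}\label{eq:bst}
\sum_i(n_{i-1}+n_i)\,\mathrm{depth}(s_i)\leq4n+2\sum_in_i\log\frac n{n_i}.
\end{equation}
We transform an arbitrary search tree into one with $T^*$ at its top, using a number of rotations at most eight times the cost of the move. By recursion, every search tree is then within distance $8\psi(G)$ of a fixed tree.

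As long as some vertex is off the branch from the root to $y$, rotate such a vertex with a parent that is on this branch. The branch gains a vertex each time. After at most $n$ rotations the tree is a path ending at $y$. In the corresponding ordering, every other vertex has a later neighbor in $G$. Let $p_0=x$ and let $p_{i+1}$ be the last neighbor of $p_i$. This defines an induced path $P$ from $x$ to $y$.

Scan the ordering from $p_0$, maintaining a consecutive block $p_i,p_{i-1},\ldots,p_0$. Move each new vertex in front of the block, and add it to the block if it is $p_{i+1}$. The vertices $p_0,\ldots,p_{i-1}$ have no neighbor after the block, so all these exchanges are free except the one with $p_i$. After at most $n$ more rotations, $P$ occupies the last positions.

By the first step applied to $P$, at most $2n$ rotations turn the subtree on $P$ into one with $T^*$ at its top. Finally, take the vertices of $T^*$ from the top down, and lift each to the root of its component. A vertex $s$ only passes vertices of groups adjacent to the subtree of $s$ in $T^*$. So the number of these last rotations is bounded by~(\ref{eq:bst}).
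\end{proof}

\section{An area inequality}\label{sec:area}

The lower bounds of~\cite{CLP18,CPV22,B22} count alternations between two colors, as does Wilber's bound for binary search trees~\cite{W89}. The next lemma extends this argument to higher connectivity. In the spirit of the volume argument of~\cite{STT88}, it maps orderings to plane curves, and bounds the area swept by one rotation.

Let $\sigma$ be an ordering, $\bar\sigma$ its reverse, and $U_t$ the set of its first $t$ vertices. Given a nonempty set $Y\subseteq V$, call a component of a subgraph \emph{big} if it contains more than half of $Y$. A \emph{capacity} is a function $\lambda:V\to[0,1]$, extended additively to sets.

\begin{lemma}[Area Lemma]\label{lem:area}
Let $\lambda_1,\lambda_2$ be capacities, $\rho>0$, and $t_0<\cdots<t_\ell$. Assume the following for every set $Z$ with $\lambda_1(Z)<\rho$ or $\lambda_2(Z)<\rho$: the graph $G-U_{t_\ell}-Z$ has a big component, and for $1\leq i\leq\ell$, the big component of $G-U_{t_{i-1}}-Z$ meets $U_{t_i}$. Then every sequence of rotations from $T_\sigma$ to $T_{\bar\sigma}$ satisfies
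$$
\sum_{\text{rotations }uv}\bigl(\lambda_1(u)\lambda_2(v)+\lambda_1(v)\lambda_2(u)\bigr)\geq\lfloor\ell/4\rfloor\rho^2.
$$
\end{lemma}
\begin{proof}
We may assume that $4$ divides $\ell$. For $a\in\{1,2\}$, let $J_a$ be the union of the intervals $[t_{4j+a},t_{4j+a+1}]$ with $0\leq j<\ell/4$. Say that $Z$ \emph{matches} a set $U$ with $t$ if $G-U-Z$ and $G-U_t-Z$ have a common big component. Let $\varphi_a(U)$ be the maximum of $0$ and of the numbers $\rho-\lambda_a(Z)$, where $Z$ matches $U$ with some $t\in J_a$.

The value $\varphi_a(U)$ depends only on the big component of $G-U$, and is zero if there is none. If $Z$ matches $U$ with $t\in J_a$ and $\lambda_a(Z\cup\{v\})<\rho$, then $Z\cup\{v\}$ matches both $U\cup\{v\}$ and $U\setminus\{v\}$ with $t$. So adding $v$ to $U$ changes $\varphi_a$ by at most $\lambda_a(v)$.

Map an ordering to the polygonal curve through the points $(\varphi_1(U),\varphi_2(U))$, where $U$ runs over its prefixes, and consider $\int\varphi_1\,d\varphi_2$ along this curve. A free exchange does not change the curve, because one of its two vertices is outside the big component. Any other exchange of $u$ and $v$ changes the integral by at most the total area of two triangles. Each has area at most $(\lambda_1(u)\lambda_2(v)+\lambda_1(v)\lambda_2(u))/2$. It remains to compute the integral for $\sigma$ and for $\bar\sigma$.

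By assumption, a set $Z$ with $\lambda_a(Z)<\rho$ cannot match $U_s$ with $t$ if an interval $[t_{i-1},t_i]$ lies between $s$ and $t$. So along $\sigma$, the function $\varphi_2$ goes from $0$ to $\rho$ on each $[t_{4j+1},t_{4j+2}]$, where $\varphi_1=\rho$. It returns to $0$ on $[t_{4j+3},t_{4j+4}]$, where $\varphi_1=0$, and is constant elsewhere. The integral is $\ell\rho^2/4$.

Suppose that such a set $Z$ matches a prefix $V\setminus U_s$ of $\bar\sigma$ with $t\in J_a$. The common component lies in $U_s\setminus U_t$, so $s>t$, and all its neighbors lie in $Z$. It is thus the big component of $G-Z$. But the latter meets $U_{t_1}\subseteq U_t$, a contradiction. Hence both functions vanish along $\bar\sigma$.
\end{proof}

We record a special case. Let $A_1$ and $A_2$ be connected sets that share a single vertex $s$. Suppose that $\sigma$, restricted to $A_1\cup A_2$, starts with a uniformly random shuffle of a sequence of $a_1$ vertices of $A_1\setminus\{s\}$ and a sequence of $a_2$ vertices of $A_2\setminus\{s\}$. Suppose also that both sets stay connected while these vertices are deleted. The expected number of alternations in the shuffle is $2a_1a_2/(a_1+a_2)\geq\min\{a_1,a_2\}$, and half of the alternations can be chosen pairwise disjoint. With $Y=\{s\}$, $\rho=1$, and the indicator functions of $A_1$ and $A_2$ as capacities, the bound of Lemma~\ref{lem:area} therefore has expectation at least
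\begin{equation}\label{eq:shuffle}
\min\{a_1,a_2\}/8-1.
\end{equation}

\section{Entropy and tree associahedra}\label{sec:entropy}

\begin{proposition}\label{prop:entropy}
Every dismantling $\cD$ of $G$ satisfies $\ent(\cD)\leq K\bigl(\diam+\len(\cD)\bigr)$.
\end{proposition}
\begin{proof}
For a group $B=B_i$ of a move, let $\bar B=B\cup\{s_i,s_{i+1}\}$, where $s_{r+1}=s_r$. This set is connected. By Menger's theorem, it contains two paths from $s_i$ to $s_{i+1}$ with disjoint, possibly empty, interiors. We fix two such paths.

\emph{Clean groups.} We define clean sets from the top down. The set $V$ is clean, and has no fixed paths. A clean set $B$ \emph{owns} its components and, recursively, the components of the unclean groups of the pieces it owns. It \emph{reserves} the edges of its two paths. For each piece $C\neq V$ that it owns, it also reserves one edge from $C$ to each neighbor deleted by the move that created $C$. A \emph{mark} of $C$ is a vertex of $C$ incident to an edge that leaves $C$ and is reserved by the owner of $C$. A group of $C$ is clean if it contains no mark of $C$.

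Suppose that $C$ has $t$ marks, of which $t_i$ lie in $B_i$. A component of $B_i$ then has $t'\leq t_i+6$ marks. If $t_i\geq1$, then
$$
n_i\log\frac{|C|}{n_i}\leq\frac{t_i}t|C|+n_i\log\frac t{t_i}
\qquad\text{and}\qquad
\log\frac t{t_i}\leq3+\log(t+1)-\log(t'+1).
$$
The last expression is nonnegative when $t_i=0$, and it telescopes over the pieces containing a given vertex. So the unclean groups contribute at most $4\,\len(\cD)$ to $\ent(\cD)$.

\emph{The ordering.} For each clean group $B$, we construct inductively a sequence $\sigma(B)$ of at least $|B|/2$ vertices of $B$, such that $\bar B$ stays connected while they are deleted. List the pieces owned by $B$, parents first. For each of them, delete a uniformly random shuffle of the sequences $\sigma(B')$ of its clean groups $B'$. The reserved edges survive. By induction from the smallest piece, the remainder of each owned piece stays connected, and so does that of $\bar B$.

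Since $B'$ has no mark, a fixed path of $B$ that meets $B'$ crosses it between the two vertices of $\bar B'\setminus B'$. It can be rerouted through the remainder of $\bar B'$. So two paths with disjoint interiors remain. Keep the shorter one, and delete the other remaining vertices of $B$ by decreasing distance to it. This completes $\sigma(B)$. Define $\sigma$ by the same shuffles for $B=V$, followed by the remaining vertices. Within every piece, the shuffle of that piece precedes all its other vertices.

\emph{Counting rotations.} Fix a piece $C$. Give the index $i$ weight $n_i$ if $B_i$ is clean, and weight zero otherwise. Split the interval of indices recursively, as evenly as possible, until no part has two positive weights. If a split has parts of weights $w,w'$ and no index weighs more than $(w+w')/2$, then $w+w'\leq4\min\{w,w'\}$. An index weighs more than $(w+w')/2$ in at most two splits. By the chain rule for entropy, the clean groups of $C$ contribute at most
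$$
|C|+\sum_{\text{splits}}(w+w')\leq5|C|+4\sum_{\text{splits}}\min\{w,w'\}.
$$
For each split, let $A_1$ and $A_2$ be the unions of the sets $\bar B_i$ in its two parts. Then~(\ref{eq:shuffle}) is at least $\min\{w,w'\}/16-1$. A pair of vertices lies in $A_1\times A_2$ for at most four splits, all in the smallest piece containing both. There are at most $n$ splits overall. Hence the sum of $\min\{w,w'\}$ over all splits is at most $16(8\diam+n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trees}]
Deleting the heavy paths from the top down is a dismantling with $\len(\cD)=n+\sum\ell_v$ and $\ent(\cD)=\sum\ell_v\log(h_v/\ell_v)$. By Propositions~\ref{prop:upper} and~\ref{prop:entropy}, it suffices to show that $\len(\cD)\leq K\diam$.

Order the subtree at $v$ by shuffling the orderings of the subtrees at its children uniformly at random, and putting $v$ last. Deal these subtrees alternately into two families, by decreasing size. Each family has at least $\ell_v/2$ vertices. Add $v$ to both and apply~(\ref{eq:shuffle}). A pair is counted only at its lowest common ancestor, so $2\diam\geq\sum_v(\ell_v/16-1)$. Since $\diam\geq n-1$, the result follows.
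\end{proof}

\section{Deleting vertices while keeping connectivity}\label{sec:thin}

\subsection{Cuts and levels}

A \emph{cut} of a graph labels its vertices by $-$, $0$, and $+$, so that no positive vertex is adjacent to a negative one. Its \emph{sides} are the sets of positive and of negative vertices. Its \emph{order} is the number of zeros. The pointwise minimum and maximum of two cuts are cuts, with the same total order. Turning labels to zero always yields a cut.

A \emph{balanced separator} for a nonempty set $T$ in a graph $\Gamma$ is a set whose deletion leaves no component with more than half of $T$. The next lemma uses standard arguments about linked sets; see~\cite{R97}.

\begin{lemma}\label{lem:sep}
Let $S$ be a minimum balanced separator for $T$, of size $k$. For $|Z|<k$, let $R_Z$ be the component of $\Gamma-Z$ with more than half of $T$. There is a set $T^\circ\subseteq T$ with $|T^\circ|>|T|/2$ such that, for all these $Z$,
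$$
|S\setminus R_Z|\leq|Z|\qquad\text{and}\qquad|T^\circ\setminus R_Z|\leq2|Z||T|/k.
$$
\end{lemma}
\begin{proof}
The set $(S\cap R_Z)\cup Z$ is a balanced separator, which gives the first inequality. Choose $Z_0$ with $|Z_0|<k$ that maximizes $|T\setminus R_{Z_0}|-2|Z_0||T|/k$, and let $T^\circ=T\cap R_{Z_0}$. The maximum is nonnegative, so $|Z_0|<k/4$. If $|Z|<k/2$, the second inequality follows by comparing $Z_0$ with $Z_0\cup Z$. Otherwise it is trivial.
\end{proof}

For a connected set $C$, we apply the lemma to $T=C$ in $G[C]$, and denote the results by $S_C$, $k_C$, and $C^\circ$. We drop the subscripts when $C$ is fixed.

A set $Z\subseteq C$ \emph{breaks} a pair $(x,v)\in N(C)\times C$ if no path of $G[C]-Z$ joins $v$ to a neighbor of $x$. We call $C$ \emph{stable} if every $Z$ breaks at most $12|Z||C|$ pairs. This is a vertex analogue of the conditions used in well-linked decompositions~\cite{Ra02}. Consider a cut on a stable set $C$ and some of its neighbors, with $z$ zeros in $C$. Then
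\begin{equation}\label{eq:stable}
\#\{\text{negative vertices of }N(C)\}\cdot\#\{\text{nonnegative vertices of }C\}\leq12z|C|,
\end{equation}
and the same holds with the signs exchanged.

\begin{definition}
A \emph{level} is a stable set $C$ for which there is a set $S^+$, with $S\subseteq S^+\subseteq C$ and $|S^+|\leq96k$, such that all components of $G[C]-S^+$ have size at most $|C|/8$. We fix such a set. The level is \emph{fragile} if one can delete at least $|C|/K_0$ of its vertices by deleting a set $Z\supseteq S^+$ of size at most $500k$, and then making one move on each remaining component.
\end{definition}

The absolute constant $K_0$ is chosen in Proposition~\ref{prop:thin}.

\subsection{A deletable set}

The next lemma is related to the large-treewidth decompositions of Chekuri and Chuzhoy~\cite{CC13}. We need a version that loses only a constant factor.

\begin{lemma}\label{lem:host}
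Let $C$ be a level with at least $8000$ vertices. There are sets $F\subseteq C^\circ$ and $I\subseteq S^+\setminus F$, with $|F|\geq c|C|$ and $ck\leq|I|\leq k$, such that:
\begin{itemize}
\item[(a)] every cut of $G[C]-F$ of order $z$ has a side that misses at most $Kz$ vertices of $I$;
\item[(b)] $|I\setminus R_Z|\leq2|Z|$ for every $Z\subseteq C$ with $|Z|<k$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $b$ be a large constant and $\eta=(8b)^{-2}$. Call $F'\subseteq C$ \emph{suitable} if $|F'\cap C^\circ|\geq c|C|$, $|F'\cap S|\leq k/10$, and $S\setminus F'$ has no balanced separator of size at most $\eta k$ in $G[C]-F'$. Given a suitable set, we take $F=F'\cap C^\circ$, and we take for $I$ the set $(S\setminus F')^\circ$ that Lemma~\ref{lem:sep} provides in $G[C]-F'$. If $|C|\leq400k$, any $\lfloor k/10\rfloor$ vertices of $C^\circ$ form a suitable set. So assume that $|C|>400k$.

Start with $S'=S^+$. As long as a component $B$ of $G[C]-S'$ contains more than $|C|/(8b)$ vertices of $C^\circ$, consider a minimum balanced separator $S^*$ for $B\cap C^\circ$ in $G[B]$. If $|S^*|\leq\eta k$, add it to $S'$. There are at most $8b\log(8b)$ such rounds, so $|S'|\leq97k\leq|C|/4$.

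Suppose that at some point $|S^*|>\eta k$. If $|Z|\leq\eta k$, then $R_Z$ contains more than half of $B\cap C^\circ$. By Lemma~\ref{lem:sep} applied in $B$ and in $C$, it meets both $S^*$ and $S$. So there are more than $\eta k$ disjoint paths from $S^*$ to $S$. Let $I$ consist of the first vertex of $S^+$ on each path. Let $F$ be obtained from $C^\circ$ by removing $S^+$ and the component of $G[C]-S^+$ containing $B$. Then $|F|\geq|C|/8$. By Lemma~\ref{lem:sep}, the subpaths from $S^*$ to $I$ give~(a), and those from $I$ to $S$ give~(b).

Otherwise the process ends. We can then form disjoint unions $F_1,\ldots,F_b$ of components of $G[C]-S'$, each with at least $|C|/(8b)$ vertices of $C^\circ$. We claim that one of them is suitable. If not, let $Z_i$ be a balanced separator for $S$ in $G[C]-F_i$ of size at most $\eta k$, and let $Z=\bigcup Z_i$. For each $i$, give the components of $G[C]-F_i-Z_i$ independent uniform signs $\pm1$. For $u\in S'\setminus Z$, let $\xi(u)$ be the sum of the $b$ signs of $u$.

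If two such vertices are adjacent, or are joined outside $Z$ through one component of $G[C]-S'$, then at most one of their signs differs. Hence there is a cut of $G[C]$ whose zeros are $Z$ and the vertices with $|\xi|\leq1$, and in which the other vertices of $S'$ have the sign of $\xi$. Its expected order is $O(k/\sqrt b)$. By Lemma~\ref{lem:sep}, the expected number of pairs in $S$ with opposite signs is $O(k^2/\sqrt b)$.

On the other hand, for each $i$, at least $k^2/3$ ordered pairs of $S\setminus Z$ lie in different components of $G[C]-F_i-Z_i$. So at least $k^2/5$ pairs $(u,v)$ do so for at least $b/10$ indices. For such a pair, $\xi(u)=\alpha+\beta$ and $\xi(v)=\alpha+\beta'$, where $\alpha,\beta,\beta'$ are independent sums of random signs and the last two have at least $b/10$ terms. With probability bounded below independently of $b$, we have $|\alpha|\leq2\sqrt b$, $\beta\geq3\sqrt b$, and $\beta'\leq-3\sqrt b$. This is a contradiction for large $b$.
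\end{proof}

We will delete the vertices of $F$ along disjoint trees. These come from the demand maximization theorem for confluent flows of Chen, Kleinberg, Lov\'asz, Rajaraman, Sundaram, and Vetta~\cite{CK07}, which we use in the following form. \emph{Suppose that each vertex of a set $F$ is joined by a path to a set $I$, and that no vertex lies on more than $q$ of these paths. Then there are disjoint trees rooted at vertices of $I$, and a set of at least $|F|/3$ vertices of $F$ covered by these trees, at most $q$ of them in each tree.}

\begin{lemma}\label{lem:forest}
Let $C$ and $I$ be as in Lemma~\ref{lem:host}. Each vertex of $C^\circ$ can be joined to $I$ by a path of $G[C]$, so that no vertex lies on more than $K|C|/k$ paths. If $F\subseteq C^\circ$ has size $\Omega(|C|)$, then $G[C]$ contains $\Omega(k)$ disjoint trees rooted in $I$, each with $\Omega(|C|/k)$ vertices of $F$.
\end{lemma}
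\begin{proof}
If $|Z|<|I|/2$, then $R_Z$ meets $I$, so $Z$ separates at most $2|Z||C|/k$ vertices of $C^\circ$ from $I$. Otherwise it separates at most $|C|\leq2|Z||C|/|I|$. The max-flow min-cut theorem gives the paths. The theorem above then gives at most $k$ trees. Those with fewer than $|F|/(6k)$ selected vertices contain at most $|F|/6$ selected vertices in total, so there are $\Omega(k)$ others.
\end{proof}

\subsection{Keeping the neighbors connected}

The vertices of $N(C)$ must also stay linked to $I$. The next lemma is where moves enter the lower bound: they are the only obstruction to making a family of paths avoid many vertices.

\begin{lemma}\label{lem:reroute}
Consider $p\geq1$ disjoint paths of $G[C]$ that end in a set $I$, and let $F\subseteq C$. One of the following holds.
\begin{itemize}
\item[(i)] There are paths of $G[C]$ from the same starting vertices to $I$ that use each vertex at most three times, and that avoid at least $|F|/400$ vertices of $F$.
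\item[(ii)] There is a set $Z$ of size at most $404p$ with the following property. After any superset of $Z$ is deleted from $C$, one move on each component brings the number of deleted vertices to at least $|F|/20$.
\end{itemize}
\end{lemma}
\begin{proof}
We may assume that the paths contain half of $F$ and that $|F|>100p$. For each path $P$, let $t_P=\lfloor|P\cap F|/2\rfloor$, so that $\sum t_P\geq|F|/5$. The \emph{head} of $P$ is a nonempty initial segment that omits exactly $t_P$ vertices of $P\cap F$. A \emph{link} $L$ is a path of $G[C]$ from the head of some $P$ to another head. Its \emph{gain} is $t_P$ minus the number of its interior vertices in $F$. Choose weights $x_L\geq0$ of maximum total gain, subject to two constraints: the links with a given interior vertex have total weight at most one, and so do the links with an end in a given head.

Suppose that the total gain is at least $|F|/100$. A random bipartition shows that the paths can be divided into \emph{movers} and \emph{targets} so that the links from movers to targets retain a quarter of the gain. Send one unit of flow along each path. For each retained link $L$, divert $x_L$ units from its mover along $L$, and then along its target. Every vertex carries at most three units. The total flow through the vertices of $F$ outside the targets has dropped by at least $|F|/400$. By the integrality of minimum-cost flows, (i) holds.

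Otherwise, duality gives numbers $y_v,\alpha_P\geq0$ of total at most $|F|/100$ with the following property. If $v$ has length $l(v)=y_v+\mathbf 1_F(v)$, then the interior of any link from $P$ to $P'$ has length at least $t_P-\alpha_P-\alpha_{P'}$. Let $u=|F|/(100p)$, and call $P$ and its head \emph{good} if $t_P\geq u$ and $\alpha_P\leq t_P/4$. The good heads contain at least $3|F|/20$ vertices of $F$. The interior of a link between two of them has length at least $u/2$.

For $v$ outside the good heads, let $e(v)$ be the least length of the interior of a path from a good head to $v$. By averaging over $\tau\in(0,u/4)$, some set $Z=\{v:e(v)\leq\tau<e(v)+l(v)\}$ has size at most $404p$. No component of $G[C]-Z$ contains two good heads. Indeed, all other vertices of such a component satisfy $e(v)+l(v)\leq\tau$. An edge along which the nearest good head changes would give a link whose interior has length at most $2\tau$.

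In the component of each good head, take two paths between the ends of the head that share only the vertices lying on all such paths. If these shared vertices number at least $|F|/20$ in total, then (ii) holds. Indeed, after further deletions, those in a given component are all deleted by the move between the first and the last of them. Otherwise, replace each good head by the one of its two paths that contains fewer of its vertices in $F$. This avoids at least $|F|/20$ vertices of $F$, so (i) holds.
\end{proof}

\begin{proposition}\label{prop:thin}
If $K_0$ is large enough, then every level $C$ that is not fragile has sets $F$ and $I$ as in Lemma~\ref{lem:host}, with the following additional property. For every cut of $G[(C\setminus F)\cup N(C)]$ with $z$ zeros in $C$, some sign is carried by all but $Kz$ vertices of $I$, while its opposite is carried by at most $Kz$ vertices of $N(C)$.
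\end{proposition}
\begin{proof}
We choose $K_0$ after all other constants in this proof. Since $|S^+|<|C|/K_0$, Lemma~\ref{lem:host} applies. Moreover, there are two disjoint unions of components of $G[C]-S^+$, each with at least $|C|/8$ vertices of $C^\circ$. Let $B$ be one that contains at most half of $F$. Remove $B\cup S^+$ from $F$.

Consider the paths from $B\cap C^\circ$ to $I$ given by Lemma~\ref{lem:forest}. Let $J$ be the set of vertices at which at least $|C|/(16|S^+|)$ of them first meet $S^+$. At least $|C|/16$ of the paths first meet $S^+$ in $J$. By the congestion bound, separating a set $J'\subseteq J$ from $I$ takes at least $c|J'|$ vertices.

Say that $Z\subseteq B\cup S^+$ \emph{hides} $x\in N(C)$ if no path of $G[B\cup S^+]-Z$ joins a neighbor of $x$ to $J$. Let $|Z|\leq c_1k$, for a small constant $c_1$. Then at least $|C|/32$ vertices of $B$ are still joined to $J$ in this graph. The set $Z\cup S^+$ breaks every pair formed by a hidden vertex and one of these. By stability, $Z$ hides at most $K_1k$ vertices, for a constant $K_1$.

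Choose $Z_0$ of size at most $c_1k$ to maximize the number of hidden vertices minus $2K_1|Z_0|/c_1$. Let $X_0$ be the set it hides. Then $|Z_0|\leq c_1k/2$. By maximality, any $Z$ of size at most $c_1k/2$ hides at most $K|Z|$ vertices outside $X_0$.

Suppose that a set $Z$ meets all paths from $X'\subseteq X_0$ through $C$ to $I$. If $|Z|<|I|/2$, then $X'\setminus Z$ has no neighbor in $R_{Z\cap C}$, so stability gives $|X'|\leq25|Z|$. Otherwise $|X'|\leq K_1k\leq K|Z|$.

We now use Edmonds' theorem~\cite{E65}: a matroid in which every set $X'$ has rank at least $|X'|/q$ is covered by $q$ independent sets. It partitions $J$ and $X_0$ into a bounded number of sets, each joined to $I$ by disjoint paths through $C$. Apply Lemma~\ref{lem:reroute} to these families in turn, omitting the first vertex of each path that starts in $X_0$. Each time, replace $F$ by its avoided part. Alternative~(ii) would make $C$ fragile. In the end $|F|\geq c|C|$, and $J\cup X_0$ is joined to $I$ by paths that avoid $F$ and use each vertex at most $K$ times.

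Consider a cut as in the statement. By Lemma~\ref{lem:host}(a), we may assume that all but $Kz$ vertices of $I$ are positive. Then at most $Kz$ vertices of $J\cup X_0$ are negative. The zeros in $B\cup S^+$ and the negative vertices of $J$ together hide every negative vertex of $N(C)$. This proves the claim if $z\leq ck$. If $z>ck$, the condition on $I$ is void, and we may instead assume that half of $B$ is nonnegative. Apply stability to $S^+$ together with the zeros in $B$. It shows that at most $K(k+z)=O(z)$ vertices of $N(C)$ are negative.
\end{proof}

\section{Lower bound}\label{sec:lower}

Together with Propositions~\ref{prop:upper} and~\ref{prop:entropy}, the following statement proves Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:len}
Some dismantling $\cD$ of $G$ satisfies $\len(\cD)\leq K\diam$.
\end{proposition}

The proof uses a large integer constant $g$. The constants $c$ and $K$ in this section do not depend on $g$, while $c_g$ and $K_g$ may.

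\subsection{The dismantling}

We dismantle $G$ in \emph{steps}, each acting on a connected set called a \emph{cluster}. The first cluster is $V$, and the components left by a step are clusters. The step on $C$ deletes a nonempty set $Z_C$, one vertex at a time.
\begin{itemize}
\item If $C$ is not stable, $Z_C$ is a set that violates stability.
\item If $C$ is stable but is not a level, $Z_C=S_C$.
\item If $C$ is a level that is not fragile, $Z_C=S^+$.
\item If $C$ is fragile, $Z_C$ is the set $Z$ in the definition. The step also makes the moves in that definition, which we call \emph{final moves}.
\end{itemize}
Let $\Psi=\sum_C|Z_C||C|$, so that $\len(\cD)\leq2\Psi$. There are at most $n$ clusters. Any two are nested, or are disjoint and nonadjacent. A cluster strictly inside a stable cluster has at most half its size. A cluster has at most two neighbors deleted by the final moves of any one step. The \emph{value} of a family of levels is the sum of $k_C|C|$ over the family.

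The levels have total value at least $c\Psi$. Indeed, there are at most $3\Psi$ pairs $(x,v)$ such that $x$ is a neighbor of a cluster containing $v$, and each is broken at most once. So unstable clusters contribute at most $\Psi/4$ to $\Psi$. If $C$ is stable but not a level, the sets $Z_{C'}$ with $C'\subseteq C$ and $|C'|>|C|/8$ have total size more than $96k_C$. Thus $k_C|C|\leq\frac1{12}\sum|Z_{C'}||C'|$. Each $C'$ occurs for at most three such $C$, so these clusters also contribute at most $\Psi/4$.

The \emph{scale} of a cluster $C$ is $\lceil\log|C|\rceil$. The clusters of a given scale form disjoint chains under inclusion, which we call \emph{blocks}. For a block $\cB$, let $Z_\cB$ be the union of its sets $Z_C$. A level $Q$ is \emph{dense} if
\begin{equation}\label{eq:dense}
|Q|/k_Q\leq K_2\,2^j/|Z_\cB|
\end{equation}
whenever $Q$ lies in a cluster of a block $\cB$ of scale $j$. The levels inside a given block satisfy $\sum|Q|^2\leq2\cdot4^j$. So the levels that are not dense have value at most $4\Psi/K_2$. We fix $K_2$ so that the dense levels have value at least $c\Psi$.

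\subsection{The ordering}

The \emph{depth} of a cluster $C$ is $d(C)=\sum_{C'\supseteq C}|Z_{C'}|$. Let $V_t$ be the union of the clusters of depth more than $t$. For a power of two $D$, write $Dn_D$ for the value of the dense levels with depth in $(D/2,D]$. We have $\sum_DD|V_{tD}|\leq2\Psi/t$ for every $t>0$. Hence, for a suitable $K$, those $D\geq g^5$ that satisfy $n_D>0$ and
\begin{equation}\label{eq:phase}
|V_{D/g^3}|\leq Kg^3n_D,\qquad|V_{D/2}|\leq Kn_D,\qquad|V_{gD}|\leq Kn_D/g
\end{equation}
have $\sum Dn_D\geq c\Psi-g^5n$. Among them we select values, called \emph{phases}, whose successive ratios are at least $g^4$, and such that
\begin{equation}\label{eq:total}
\sum_{\text{phases }D}Dn_D\geq c_g\Psi-g^5n.
\end{equation}

Fix a phase $D$ and consider the dense levels with depth in $(D/2,D]$. Let $2c_0|C|$ be a lower bound on $|F|$ in both Lemma~\ref{lem:host} and Proposition~\ref{prop:thin}. Discard the levels with $|C\cap V_{gD}|>c_0|C|$. Their value is at most $D|V_{gD}|/c_0\leq KDn_D/g$. Call a level \emph{wide} if $k_C\geq D/g^2$, and \emph{narrow} otherwise. Discard the narrow fragile levels. Their steps delete disjoint subsets of $V_{D/2}$, so their value is at most $KDn_D/g^2$. We now choose a family $\cQ$ of disjoint levels among those that remain.

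If the wide levels have value at least $Dn_D/3$, we call the phase \emph{wide}, and let $\cQ$ consist of the maximal wide levels. They cover at least $n_D/3$ vertices.

Otherwise the phase is \emph{narrow}, and the family $\cL$ of narrow levels has value at least $Dn_D/3$. Choose $D^*$ uniformly in $[0,D]$, and let $\cQ$ consist of the maximal levels of $\cL$ with depth more than $D^*$. For $C\in\cL$ of scale $i$, let $W_C$ be the set of vertices of $C^\circ$ that lie in a member of $\cQ$ of scale at most $i-g$.

For a vertex $v$, let $C_1\supset C_2\supset\cdots$ be the levels $C\in\cL$ with $v\in C^\circ$, and let $a(v)=\sum_jk_{C_j}$. If $d(C_j)-k_{C_j}\leq D^*<d(C_j)$, then $v\in W_{C_l}$ for all $l\leq j-g$. These events are disjoint. Using~(\ref{eq:phase}) and the Cauchy--Schwarz inequality,
$$
\mathbb E\sum_{C\in\cL}k_C|W_C|\geq\sum_v\Bigl(\frac{a(v)^2}{2D}-\frac{a(v)}g\Bigr)\geq cDn_D.
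$$
Fix $D^*$ that attains this bound. For a small constant $c_2$, the levels with $|W_C|\geq c_2|C|$ then have value at least $cDn_D$. We call them \emph{active}.

In both kinds of phase, each $Q\in\cQ$ has sets $F$ and $I$. They come from Lemma~\ref{lem:host} in a wide phase, and from Proposition~\ref{prop:thin} in a narrow phase. Apply Lemma~\ref{lem:forest} to $F\setminus V_{gD}$. The vertices of this set that lie in the resulting trees are the \emph{legs} of the phase. Thus $Q$ contains at least $ck_Q$ trees, each with at least $c|Q|/k_Q$ legs. We denote by $H$ the graph obtained from $G$ by deleting the legs of the phase under consideration.

Each tree draws independent uniform times in $[0,1]$, one per leg. It assigns them to its legs in increasing order, with descendants before ancestors. The random ordering $\sigma$ lists the legs by increasing phase, by time within a phase, and then lists all other vertices.

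A \emph{state} of a phase is the prefix $U$ of $\sigma$ reached at some time of that phase. In $G-U$, each remaining leg of the phase is still joined to its root within its tree. Note also that $V_{D/g^3}$ contains no leg of a phase earlier than $D$.

\subsection{Tests}

A test collects the data for one application of the Area Lemma.

\begin{definition}
A \emph{test} in phase $D$ consists of sets $A_1,A_2\subseteq V_{D/g^3}$, a set $Y\subseteq A_1\cap A_2\cap V(H)$, probability measures $\mu_a$ on the roots of the trees of the phase contained in $A_a$, and numbers $m$ and $h$ with $c_g\leq h\leq\min\{|Y|,m\}/2000$, such that for $a\in\{1,2\}$:
\begin{itemize}
\item[(T1)] every cut of $H[A_a]$ of order less than $h$ has a side that contains at least $9/10$ of $Y$ and has $\mu_a$-measure at least $9/10$;
\item[(T2)] the tree rooted at a vertex $x$ has at least $m\mu_a(x)$ legs.
\end{itemize}
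The \emph{value} of the test is $hm$.
\end{definition}

Fix $a$. The \emph{rank} of a set $R$ of roots is the least order of a cut of $H[A_a]$ that is positive on more than half of $Y$ and on no vertex of $R$. It is infinite if there is no such cut. This imitates the rank function of a tangle~\cite{RS91}.

Write $\lambda(\chi)$ for the capacity of the zeros of a cut $\chi$. We call a capacity $\lambda_a$ \emph{admissible} if the following holds for every state $U$ and every cut $\chi$ of $G-U$ with $\lambda_a(\chi)<h/8$. One side of $\chi$ contains $9/10$ of $Y$. Moreover, if this side is the positive one, then the roots in the support of $\mu_a$ whose trees have a nonpositive leg form a set of rank less than $h$.

The indicator function of $A_a$ is admissible. To see this, turn to zero the root of each tree in $A_a$ that contains a zero, and restrict the cut to $H[A_a]$. We refer to the first operation as \emph{zeroing the roots}. It at most doubles the number of zeros, and afterwards every such tree with a nonpositive leg has a nonpositive root.

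\begin{lemma}\label{lem:test}
For a test with admissible capacities $\lambda_1,\lambda_2$, Lemma~\ref{lem:area} applies with $\rho=h/8$ and gives a bound of expectation at least $c_ghm-K$.
\end{lemma}
\begin{proof}
If $m<2000$, then $hm<2000$ and there is nothing to prove. Otherwise, choose $\lfloor m/(20\lceil h\rceil)\rfloor\geq50$ disjoint time intervals of length $20\lceil h\rceil/m$.

Let $R$ have rank less than $h$. By (T1), the minimum and the maximum of two optimal cuts for $R$ are both feasible, so both are optimal. The minimum of all optimal cuts is thus optimal, and its positive side has measure at least $9/10$. Adding a root from this side to $R$ increases the rank.

By (T2), the set of roots whose trees have a leg in a given interval stochastically dominates a sample from $\mu_a$ of Poisson size with mean $20\lceil h\rceil$. By Chebyshev's inequality, it has rank at least $h$ with probability at least $9/10$. So with probability at least $4/5$ this holds for both values of $a$, in which case we call the interval good.

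Let $U_{t_0}$ be the initial state of the phase, and $U_{t_i}$ the state at the end of the $i$th good interval. Let $\lambda_a(Z)<h/8$. For every state $U$, the graph $G-U-Z$ has a big component, since otherwise its components could be grouped into two sides with at most $2/3$ of $Y$ each. At the start of a good interval, apply admissibility to the cut that is positive on the big component, zero on $Z$, and negative elsewhere. It shows that the big component contains a leg of that interval. So Lemma~\ref{lem:area} applies, and its bound has expectation at least $cmh^2/\lceil h\rceil$.
\end{proof}

In a narrow phase, cuts of $H$ can be converted to cuts of $G$. Suppose that each member of $\cQ$ is contained in or disjoint from a set $A$. Given a cut of $H[A]$, assign to all vertices of each member $Q\subseteq A$ the sign given by Proposition~\ref{prop:thin}, and turn its neighbors of the opposite sign to zero. (Neighbors outside $A$ are treated as zeros.) We call this \emph{filling} the cut. The result is a cut of $G[A]$. If $Q$ had $z$ zeros, then it creates at most $Kz$ new zeros, and at most $Kz$ of its roots change label.

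\begin{lemma}\label{lem:make}
In a narrow phase, let $A_1,A_2\subseteq V_{D/g^3}$ be sets as above, and let $Y\subseteq A_1\cap A_2$ be nonempty and disjoint from the members of $\cQ$. Let $W_a\subseteq A_a$ be a set of at least $w$ vertices covered by members $Q$ with $|Q|/k_Q\leq w/f$, where $f\geq c_g$. Suppose that every cut of $G[A_a]$ of order $z$ has a side that misses at most a fraction $z/f$ of $Y$ and of $W_a$. Then there is a test on $A_1,A_2,Y$ with $h=cf$ and $m=cw$.
\end{lemma}
\begin{proof}
Let $\mu_a$ choose a uniform vertex of $W_a$, and then a uniform root in the member $Q$ containing it. A root in $Q$ has measure at most $K|Q|/(k_Qw)\leq K/f$. This gives (T2), and (T1) follows by filling the cut. The hypotheses also imply $f\leq\min\{|Y|,w\}$.
\end{proof}

\subsection{Central tests and split tests}

We first attach to certain levels $C$ a \emph{central test}. It has $A_1=A_2=C$, $Y\subseteq Z_C$, $m\geq c|C|$, and $h=c_3k_C$ for a small absolute constant $c_3$. We also define a cluster $\Omega_C\supseteq C$, the \emph{region} of $C$, and two disjoint sets $O_1,O_2\subseteq C$.

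In a wide phase, let $C\in\cQ$. Take $Y=I$, and let $\mu_1=\mu_2$ be uniform on the roots in $C$. Then (T1) follows from Lemma~\ref{lem:host}(a). Let $O_1=O_2=\emptyset$, and let $\Omega_C$ be the largest cluster of depth more than $D/g^3$ that contains $C$. These tests have total value at least $c_gDn_D$.

In a narrow phase, call a cluster \emph{upper} if it has depth more than $D/g^3$ and strictly contains a member of $\cQ$. An upper cluster has depth at most $D$, so it determines its phase. By~(\ref{eq:phase}),
\begin{equation}\label{eq:M}
M:=\sum_{C\text{ upper}}|Z_C||C|\leq D|V_{D/g^3}|\leq Kg^3Dn_D.
\end{equation}
Let $C$ be an active level of scale $i$. Its \emph{units} are the maximal clusters of scale at most $i-g$ that meet $W_C$. Divide them into two unions $O_1,O_2$, each containing a third of $W_C$. Apply Lemma~\ref{lem:make} with $Y=S_C$ and $W_a=W_C\cap O_a$. Its hypotheses hold with $f=ck_C$, by Lemma~\ref{lem:sep} and~(\ref{eq:dense}). Let $\Omega_C$ be the largest upper cluster of scale at most $i+2g$ that contains $C$.

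The central tests of nested levels count the same rotations. We will overcome this when few paths connect $C$ to those neighbors of its region that are not spread throughout $C$. To make this precise, let $P(C,v)$, for $v\in W_C$, be the largest stable cluster of scale at most $i-g$ containing $v$. A vertex of $N(\Omega_C)$ is \emph{weak} if it lies outside $N(P(C,v))$ for at least a quarter of the vertices $v\in W_C$.

A \emph{fan} to $P$ in $\Omega$ is a family of paths that start outside $\Omega$, continue inside $\Omega$ until they first reach $P$, and are disjoint outside $P$. For each active level $C$, fix a largest fan from its weak vertices to $C$ in $\Omega_C$. We call $C$ \emph{isolated} if this fan has fewer than $\varepsilon k_C$ paths, where $\varepsilon=c_3/800$. If isolated levels are rare, we find other tests that hardly overlap.

\begin{lemma}\label{lem:split}
In each narrow phase, either the isolated levels have value at least $cDn_D$, or there are tests, called \emph{split tests}, of total value at least $c_gDn_D$. Over all phases, there are at most $2n$ split tests, and each pair of vertices lies in $A_1\times A_2$ for at most $K_g$ of them.
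\end{lemma}
\begin{proof}
Let $\gamma=g^{-6}$. We use the following consequence of inclusion--exclusion: among $2/\beta$ or more subsets of density at least $\beta$, two have an intersection of density at least $\beta^2/5$.

For a region $\Omega$ of scale $j$, let $X_\Omega$ be the set of its neighbors that lie in $Z_{C'}$ for an upper cluster $C'$ of scale less than $j+g$. Regions of the same scale are disjoint, so $\sum_\Omega|X_\Omega||\Omega|\leq gM$. Call an active, non-isolated level $C$ \emph{young} if at least half of its fan starts in $X_{\Omega_C}$, and \emph{old} otherwise. We may assume that the young levels or the old levels have value at least $cDn_D$.

\emph{Young levels.} Fix $\Omega$, and let $y=|X_\Omega|$. A young level $C$ with region $\Omega$ has $k_C\leq2y/\varepsilon$. As $y>0$, the maximality of $\Omega$ shows that the scale $i$ of $C$ satisfies $j-2g\leq i<j-g$. Those with $k_C\leq\gamma y$ have value at most $g\gamma y|\Omega|$. Each of the others has at least $\beta y$ fan paths starting in $X_\Omega$, where $\beta=\varepsilon\gamma/2$. If there are fewer than $2/\beta$ of them at each scale, their value is also at most $g\gamma y|\Omega|$, because $|C|\leq2^{-g}|\Omega|$. By~(\ref{eq:M}), the regions in this situation account for a value of at most $2g^2\gamma M\leq KDn_D/g$. The young levels of any region have value at most $K_gy|\Omega|$. So it suffices to build a test of value $c_gy|\Omega|$ for each other region.

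Such a region contains two disjoint active levels $P_1,P_2$ with $k_{P_a}>\gamma y$, whose fans share at least $\beta^2y/5$ starting vertices in $X_\Omega$. By Menger's theorem, $G[\Omega\cup X_\Omega]-P_1-P_2$ contains at least $\beta^2y/10$ disjoint paths from $N(P_1)$ to $N(P_2)$. Let $Y$ be the set of their ends in $N(P_2)$, and let
$$
A_1=(\Omega\cup X_\Omega)\setminus P_2,\qquad A_2=P_2\cup Y,\qquad W_a=W_{P_a}.
$$
Consider a cut of $G[A_a]$ of order $z<k_{P_a}$. By Lemma~\ref{lem:sep}, one side, say the positive one, contains half of $P_a$ and misses at most a fraction $Kz/k_{P_a}$ of $W_a$. By~(\ref{eq:stable}), at most $24z$ neighbors of $P_a$ are negative. So all but $25z$ vertices of $Y$ are positive. In view of~(\ref{eq:dense}), Lemma~\ref{lem:make} applies with $f=c_gy$ and $w=c_g|\Omega|$.

\emph{Old levels.} Consider the triples $(C,x,v)$ in which $C$ is old, $x\notin X_{\Omega_C}$ starts a path of its fan, $v\in W_C$, and $x\notin N(P(C,v))$. There are at least $cDn_D$ of them.

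A pair $(x,v)$ occurs in at most $3g+1$ triples. Indeed, let $C^*$ be the smallest cluster containing $v$ that has $x$ as a neighbor. Then $\Omega_C\supseteq C^*\supsetneq P(C,v)$. The first inclusion allows at most $2g+1$ levels $C\subseteq C^*$. The second allows at most $g$ levels $C\supsetneq C^*$, since their scales must differ by less than $g$.

At most $3D|V_{D/2}|/g^3$ pairs have $x$ deleted by the step of a cluster of depth at most $D/g^3$. At most $2K_0|V_{D/g^3}|$ pairs have $x$ deleted by a final move of an upper cluster. Since $D\geq g^5$, these pairs give at most $KDn_D/g$ triples. In the remaining triples, $x\in Z_{C'}$ for an upper cluster $C'$ whose scale exceeds that of $\Omega_C$ by at least $g$.

Fix a block of scale $j$, and let $Z$ be the union of the sets $Z_{C'}$ over its upper clusters. A \emph{cell} is a maximal cluster of scale at most $j-g$ inside one of these clusters. Consider the maximal stable clusters $P$ within the cells, and keep those that contain a member of $\cQ$. Let $\omega(P)$ be the number of vertices of $P$ covered by $\cQ$. Let $Y_P$ be the set of starting vertices of a largest fan from $Z$ to $P$ in the cell of $P$.

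Each remaining triple with $x\in Z$ has $C$ inside one of these clusters $P$, and $\Omega_C$ inside its cell. Fix $v\in P$. At most $2g+1$ levels satisfy $v\in C\subseteq P\subseteq\Omega_C$, and each gives at most $|Y_P|$ triples with this $v$. For the other levels, $x$ is one of the at most $|Y_P|$ neighbors of $P$ in $Z$. So the block accounts for at most $(5g+2)\sum_P|Y_P|\,\omega(P)$ triples, and
$$
\sum_{\text{blocks}}\ \sum_P|Y_P|\,\omega(P)\geq cDn_D/g.
$$
The blocks whose inner sum is at most $2\gamma|Z|2^j$ contribute at most $4\gamma M\leq KDn_D/g^3$. Every inner sum is at most $|Z|2^j$. So it suffices to build a test of value $c_g|Z|2^j$ for each other block.

In such a block, the clusters with $|Y_P|\geq\gamma|Z|$ have total $\omega$-weight at least $\gamma2^j$. We keep only these. Cells have size at most $2^{j-g}$, so we can form $2/\gamma$ disjoint families of cells, each of weight at least $\gamma^22^j/4$. If two clusters of a family are drawn independently according to $\omega$, their sets $Y_P$ share at least $\gamma^2|Z|$ vertices on average. So each family has a representative $P^*$ such that the clusters of the family with $|Y_P\cap Y_{P^*}|\geq\gamma^2|Z|/2$ have weight at least $c_g2^j$. Call these clusters its \emph{followers}.

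Two representatives $P_1,P_2$ have an intersection $Y=Y_{P_1}\cap Y_{P_2}$ of size at least $\gamma^2|Z|/5$. Let $A_a$ be the union of $Z$ and the cells in the family of $P_a$. Let $W_a$ be the part of its followers covered by $\cQ$. Consider a cut of $G[A_a]$ of order $z\leq\gamma^2|Z|/200$, in which half of $P_a$ is, say, nonnegative. By~(\ref{eq:stable}), all but $25z$ vertices of $Y_{P_a}$ are positive. Each follower $P$ then has at least $\gamma^2|Z|/2-26z$ positive neighbors. By~(\ref{eq:stable}) again, it has at most $K_gz|P|/|Z|$ nonpositive vertices. In view of~(\ref{eq:dense}), Lemma~\ref{lem:make} applies with $f=c_g|Z|$ and $w=c_g2^j$.

\emph{Overlap.} In each phase, a block with upper clusters gives at most one test of each kind, so there are at most $2n$ tests. Consider a test built from a region or a block of scale $j$, and let $(u,v)\in A_1\times A_2$. The smallest cluster containing $u$ and $v$ is upper and has scale at least $j-2g$. Moreover, $A_1\cup A_2$ lies in a cluster of scale at most $j+g$. So the pair determines the phase, leaves $O(g)$ choices for $j$, and for each of them leaves at most $2^{g+1}$ blocks.
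\end{proof}

\subsection{Sharing capacity among central tests}

We \emph{select} the following levels. In a wide phase, we select all members of $\cQ$. In a narrow phase, we select the isolated levels whose scales lie in the most valuable residue class modulo $3g$.

Our aim is to give each selected level a share of the capacity of its vertices, without making cuts cheaper for the levels above it. The tool is the following lemma.

\begin{lemma}\label{lem:share}
Let $\Gamma$ be a graph whose vertex set is partitioned into $\Omega$ and $X$. Let $Y\subseteq\Omega$ be nonempty, let $\lambda$ be a positive rational capacity, and let $\theta>0$. Assume the following for every cut, where $z$ is the capacity of its zeros in $\Omega$. There is a sign whose opposite is carried by at most $(\theta+z)/100$ vertices of $X$ and which, if $z<\theta$, is carried by $9/10$ of $Y$. Then there are a rational capacity $\kappa\leq\lambda$ and a cut $\chi_0$ of $\Gamma[\Omega]$ such that:
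\begin{itemize}
\item[(a)] $\chi_0$ is positive on $9/10$ of $Y$, $\kappa$ vanishes outside its positive side, and the sum of $\lambda-\kappa$ over its nonnegative vertices is at most $\theta$;
\item[(b)] for every cut $\chi$ of $\Gamma$, there is a cut $\chi'$ with $\lambda(\chi')\leq\lambda(\chi)-\kappa(\chi)/4$, in which each vertex of $X$ keeps its label or becomes zero.
\end{itemize}
\end{lemma}
\begin{proof}
Choose an integer $q$ such that $q\lambda$ is integral and $q\theta\geq100$. Replace each vertex $v$ by a clique of $q\lambda(v)$ twins, and $\theta$ by $q\theta$. We work in this new graph with unit capacities. Its cuts project to cuts of $\Gamma$, where a vertex is zero when all its twins are. Call a set \emph{large} if it meets the cliques of $9/10$ of $Y$. By assumption, a cut with fewer than $\theta$ zeros in $\Omega$ has a large side.

A \emph{pair} $(R,T)$ consists of a large set $R\subseteq\Omega$ and a set $T\subseteq\Omega\setminus R$, of size less than $\theta$, that contains the set $\partial R$ of neighbors of $R$ in $\Omega$. Suppose that a cut divides $R$ into $R^+,R^0,R^-$, with $|T|+|R^0|<\theta$. Then $R^+$ or $R^-$ is large. Otherwise each of the sets $R^\pm\cup R^0\cup T$ would contain at most a tenth of the cliques of $Y$, while every clique meeting $R$ lies in one of them.

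Let $X_R$ be the set of vertices of $X$ with no neighbor in $R$. A \emph{route} is a path from $X_R$ to $T$ whose other vertices lie in $\Omega\setminus R$. Let $f(R,T)$ be the largest number of routes with distinct last vertices that use each vertex at most twice. Choose a pair that maximizes
$$
f(R,T)+4|X_R|-|T|,
$$
and break ties by minimizing $|R|$ and then $|T|$. The pair $(\Omega,\emptyset)$ shows that the maximum is nonnegative, so $|T|\leq6|X_R|$. The hypothesis gives $|X_R|\leq\theta/50$. Hence $|T|\leq\theta/8$. We need two facts.

\emph{First, every large $R'\subseteq R$ has $|\partial R'|\geq|T|$.} Otherwise, choose $R'$ with $|\partial R'|$ minimum. By Menger's theorem, $(R\cup T)\setminus R'$ contains $|\partial R'|$ disjoint paths from $T$ to $\partial R'$. Extending the routes along them loses at most $|T|-|\partial R'|$ routes. So $(R',\partial R')$ would have been preferred to $(R,T)$. In particular, $T=\partial R$.

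\emph{Second, $f(R,T)=2|T_0|$, where $T_0$ is a smallest set meeting all routes.} Otherwise, an augmenting path gives one more route, at the price of using one last vertex twice. Extend one of these two routes to a neighbor $v\in R$. Then $(R\setminus\{v\},T\cup\{v\})$ would have been preferred.

Let $\kappa(v)$ be the number of twins of $v$ in $R$, divided by $q$. Let $\chi_0$ be the projection of the cut that is positive on $R$, zero on $T$, and negative on the rest of $\Omega$. Then~(a) holds.

For~(b), lift $\chi$ to the twins. Let it have $z$ zeros in $\Omega$, of which $z_R$ lie in $R$. We must save $z_R/4$ zeros. If $z_R\geq\theta/2$, give all of $\Omega$ the sign from the hypothesis. This requires turning at most $3z/100$ vertices of $X$ to zero, which suffices.

Otherwise, we may assume that $R^+$ is large. Comparing $(R,T)$ with $(R^+,T\cup R^0)$ shows that at most $z_R/4$ vertices of $X\setminus X_R$ are negative. By the first fact, at most $z_R$ vertices of $T$ are negative.

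Let $F_0$ be the set of vertices reachable from $X_R$ through $\Omega$ while avoiding $T_0$. It is disjoint from $R\cup T$. By the second fact, there are two paths from each vertex of $T_0$ to $T$ that avoid $F_0\cup R$, such that all these paths have distinct last vertices and use each vertex at most twice. Let $z'$ be the number of zeros in $T_0\cup(\Omega\setminus(F_0\cup R))$. A path from a nonpositive vertex contains a zero or ends at a negative vertex. So $T_0$ has at most $z'+z_R/2$ nonpositive vertices.

Keep the labels on $F_0$, turn the other negative vertices of $T_0\cup X$ to zero, and make the rest of $\Omega$ positive. This is a cut. It replaces $z'+z_R$ zeros by at most $z'+3z_R/4$.
\end{proof}

\begin{lemma}\label{lem:central}
There are capacities $\kappa_C$, one for each selected level $C$, with $\sum_C\kappa_C(v)\leq4$ for every vertex $v$ and with the following property. The capacity $\lambda_a$ that equals one on $O_a$ and $\kappa_C$ elsewhere is admissible for the central test of $C$.
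\end{lemma}
\begin{proof}
Start with $\lambda=1$ and process the selected levels by increasing size. For each $C$, we apply Lemma~\ref{lem:share} with the current $\lambda$, the set $Y$ of the central test, $\theta=h/8$, a set $\Omega$ with $C\subseteq\Omega\subseteq\Omega_C$, and $X=N(\Omega)$. We do this in $G$ and, if the phase is narrow, also in $H$. Let $\kappa_C$ be the minimum of the resulting capacities on $C$, and zero elsewhere. We then replace $\lambda$ by $\lambda-\kappa_C/4$. Since $\lambda$ stays positive, $\sum_C\kappa_C\leq4$. Below, $\lambda$ denotes the capacity just before $C$ is processed.

\emph{Restoring a cut.} Let $B$ be $C$ or one of its units. Every processed level that meets $B$ has its region inside $B$, and strictly inside $C$. For a level of the same phase, this follows from the gap of $3g$ between scales. For a later phase, it holds because the region has depth more than $gD$, while $B$ has depth at most $D$. In particular, $\lambda=1$ on $N(B)$ and on $Y$.

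Given a cut, apply Lemma~\ref{lem:share}(b) for these levels in reverse order, treating absent neighbors as zeros. We call this \emph{restoring} the cut in $B$. Outside the regions involved, labels only turn to zero. Afterwards, the zeros in $B$ and the new zeros in $N(B)$ number at most the original capacity of the zeros in $B$. Different units can be restored independently of each other and of the rest of $C$. Regions of later phases contain no leg of the current phase. So restoring applies to cuts of $G$, to cuts of $H$, and in a wide phase to cuts of $G-U$ for any state $U$.

\emph{The hypothesis of Lemma~\ref{lem:share}.} By restoring in $C$ and using (T1), a cut with $z<\theta$ has a side containing $9/10$ of $Y$. In a wide phase, take $\Omega=\Omega_C$. Then $|X|\leq3D/g^3\leq3k_C/g\leq\theta/100$, as required.

In a narrow phase, $C$ is isolated. So there is a set of fewer than $\varepsilon k_C=\theta/100$ vertices outside $C$ that meets all paths from the weak vertices through $\Omega_C$ to $C$. Delete this set from $\Omega_C$, and let $\Omega$ be the component containing $C$. Apart from this set, $X$ consists of vertices of $N(\Omega_C)$ that are not weak.

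Consider a cut, and let $z_B$ be the capacity of its zeros in a unit $B$. Restore it and, in the case of $H$, fill it, first in each unit separately and then in the rest of $C$. This gives a cut of $G[C]$ of order at most $Kz$. The unit $B$ now has at most $Kz_B$ zeros, and has turned at most $Kz_B$ of its neighbors to zero. We may assume that half of $W_C$ is nonnegative. If $z<\theta$ and $c_3$ is small, Lemma~\ref{lem:sep} shows that the positive side is then the one containing most of $Y$.

Let $x\in N(\Omega_C)$ be originally negative and not weak. It is a neighbor of $P(C,v)$ for at least $|W_C|/4$ nonnegative vertices $v$. By~(\ref{eq:stable}), a stable cluster $P$ in the unit $B$ accounts for at most $Kz_B|P|$ such pairs $(x,v)$, including those in which $B$ turned $x$ to zero. Units have size at most $2^{1-g}|C|$. So there are at most $K2^{-g}z\leq z/100$ such vertices $x$. The hypothesis holds.

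\emph{Admissibility.} Let $\chi_0$ be the minimum of the cuts given by Lemma~\ref{lem:share}(a), restricted to $G[C]$ in a wide phase and to $H[C]$ in a narrow phase. It is positive on $8/10$ of $Y$, and $\kappa_C$ vanishes outside its positive side. The sum of $\lambda-\kappa_C$ over its nonnegative vertices is at most $h/4$. Given a cut $\chi$ of $G-U$ with $\lambda_a(\chi)<h/8$, we build a cut $\chi^*$ of $H[C]$.

In a wide phase, take the minimum of $\chi$ and $\chi_0$ on $G[C]-U$. Its $\lambda$-capacity is less than $3h/8$. Restore it in $C$, which keeps nonpositive legs nonpositive. Then zero the roots and restrict to $H[C]$.

In a narrow phase, the trees in the support of $\mu_a$ lie in $O_a$, where $\lambda_a=1$. Zero their roots in $\chi$, which keeps $\lambda_a(\chi)<h/4$, and restrict to $H[C]$. Restore $\chi_0$ in the units of $O_a$. The minimum of the two cuts has capacity less than $h/2$, when it is measured by one on $O_a$ and by $\lambda$ elsewhere. Restore it in the rest of $C$.

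In both cases, $\chi^*$ has order less than $h$. It is not positive on any root in the support of $\mu_a$ whose tree has a nonpositive leg. The vertices of $Y$ that are positive in $\chi^*$ are positive in $\chi$. Now apply the same construction to $-\chi$. Of the vertices of $Y$ that are positive in $\chi_0$, all but $3h$ are positive in one of the two results. So one result is positive on a third of $Y$, and by (T1) on $9/10$ of $Y$. This proves both requirements of admissibility.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:len}]
Use the split tests with the indicator functions of $A_1$ and $A_2$, and the central tests of the selected levels with the capacities of Lemma~\ref{lem:central}. There are at most $3n$ tests. By Lemma~\ref{lem:split} and~(\ref{eq:total}), their total value is at least $c_g\Psi-K_gn$.

For a central test,
$$
\lambda_1(u)\lambda_2(v)\leq\kappa_C(u)+\kappa_C(v)+\mathbf 1_{O_1\times O_2}(u,v).
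$$
If the last term is nonzero, the smallest cluster containing $u$ and $v$ lies in $C$, fewer than $g$ scales below it. This happens for at most $g$ levels. Together with Lemma~\ref{lem:split}, this shows that the sum of $\lambda_1(u)\lambda_2(v)$ over all tests is at most $K_g$, for every pair $(u,v)$.

Sum the inequalities of Lemma~\ref{lem:area} over all tests, along a shortest sequence of rotations from $T_\sigma$ to $T_{\bar\sigma}$. Taking expectations and using Lemma~\ref{lem:test}, we obtain
$$
K_g\,\diam\geq c_g\Psi-K_gn.
$$
Since $g$ is an absolute constant, $\diam\geq n-1$, and $\len(\cD)\leq2\Psi$, the proof is complete.
\end{proof}

\section{Diameter and total depth}\label{sec:depth}

\begin{proof}[Proof of Theorem~\ref{thm:depth}]
The total depth of a search tree is the sum of the sizes of its subtrees. Reading the tree as a dismantling by single-vertex moves gives $\psi(G)\leq2\Phi(G)$.

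Conversely, replace each move of an optimal dismantling by the tree $T^*$ from the proof of Proposition~\ref{prop:upper}. The subtrees rooted at $s_1,\ldots,s_r$ have total size at most $\sum w_i(2+\log(|C|/w_i))$. Since $r\log|C|\leq|C|+r\log r$, we obtain
$$
\Phi(G)\leq5\psi(G)+\sum_{\text{moves}}r\log r.
$$
The vertices deleted by a move lie on an induced path, so the last sum is at most $n\log L$. As $\psi(G)\geq n$, Theorem~\ref{thm:main} then gives the claim for graphs with no induced path on $t$ vertices.

Now suppose that all degrees lie between $3$ and $t$. Consider a piece $C$ that lies in $j$ larger pieces. At most $2tj$ of its vertices have a neighbor outside $C$. If $r\leq4tj$, then $r\log r\leq4tjr$, and these terms add up to at most $4t\psi(G)$. Otherwise, half of the vertices $s_i$ have a neighbor in a group, so at least $r/4$ groups are nonempty. All but one of these contribute at least $\log|C|$ to the cost of the move. So $r\log r$ is at most four times this cost. Hence $\Phi(G)\leq(4t+9)\psi(G)$.
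\end{proof}

\section{Discussion}

Theorem~\ref{thm:main} shows that, up to a constant factor, a single strategy is optimal in the worst case on every graph: lift separators to the top of the search tree, and lift the cut vertices along a path all at once. Several questions remain.
\begin{itemize}
\item Our constant in the lower bound is very small, and the method does not give exact values, such as the one asked for in~\cite{CPV22} for balanced complete bipartite graphs.
\begin{question}
What are the best constants in Theorem~\ref{thm:main}?
\end{question}
\item Theorem~\ref{thm:trees} approximates the diameter for trees in linear time. For general graphs, we do not give an efficient way to evaluate $\psi$.
\begin{question}
For which classes of graphs can $\psi$ be approximated within a constant factor in polynomial time?
\end{question}
\item We applied the area argument only to orderings built for that purpose.
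\begin{question}
Do sums of such areas approximate the rotation distance between two arbitrary search trees?
\end{question}
\end{itemize}

\begin{thebibliography}{99}
\bibitem{B22} B.~A. Berendsohn. The diameter of caterpillar associahedra. In \emph{SWAT 2022}, LIPIcs 227, 14:1--14:12.
\bibitem{B24} B.~A. Berendsohn. \emph{Search trees on graphs}. PhD thesis, Freie Universit\"at Berlin, 2024.
\bibitem{CLP18} J.~Cardinal, S.~Langerman, and P.~P\'erez-Lantero. On the diameter of tree associahedra. \emph{Electron. J. Combin.} 25(4), P4.18, 2018.
\bibitem{CPV22} J.~Cardinal, L.~Pournin, and M.~Valencia-Pabon. Diameter estimates for graph associahedra. \emph{Ann. Comb.} 26, 2022. arXiv:2106.16130.
\bibitem{CD06} M.~Carr and S.~L. Devadoss. Coxeter complexes and graph-associahedra. \emph{Topology Appl.} 153, 2006.
\bibitem{CC13} C.~Chekuri and J.~Chuzhoy. Large-treewidth graph decompositions and applications. In \emph{STOC 2013}. arXiv:1304.1577.
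\bibitem{CK07} J.~Chen, R.~D. Kleinberg, L.~Lov\'asz, R.~Rajaraman, R.~Sundaram, and A.~Vetta. (Almost) tight bounds and existence theorems for single-commodity confluent flows. \emph{J. ACM} 54(4), 2007.
\bibitem{CSSV25} L.~F.~I. Cunha, I.~Sau, U.~S. Souza, and M.~Valencia-Pabon. Computing distances is FPT on graph associahedra and W[2]-hard on hypergraphic polytopes. arXiv:2504.18338.
\bibitem{D26} J.~Dorfer. Flip distance of triangulations of convex polygons / rotation distance of binary trees is NP-complete. arXiv:2602.22874.
\bibitem{E65} J.~Edmonds. Minimum partition of a matroid into independent subsets. \emph{J. Res. Nat. Bur. Standards} 69B, 1965.
\bibitem{GPT24} A.~Gargantini, A.~Pastine, and P.~Torres. Effect of graph operations on graph associahedra. arXiv:2406.06317.
\bibitem{I23} T.~Ito, N.~Kakimura, N.~Kamiyama, Y.~Kobayashi, S.~Maezawa, Y.~Nozaki, and Y.~Okamoto. Hardness of finding combinatorial shortest paths on graph associahedra. arXiv:2304.14782.
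\bibitem{MP15} T.~Manneville and V.~Pilaud. Graph properties of graph associahedra. \emph{S\'em. Lothar. Combin.} 73, 2015.
\bibitem{P09} A.~Postnikov. Permutohedra, associahedra, and beyond. \emph{Int. Math. Res. Not.}, 2009.
\bibitem{P14} L.~Pournin. The diameter of associahedra. \emph{Adv. Math.} 259, 2014.
\bibitem{P17} L.~Pournin. The asymptotic diameter of cyclohedra. \emph{Israel J. Math.} 219, 2017.
\bibitem{Ra02} H.~R\"acke. Minimizing congestion in general networks. In \emph{FOCS 2002}.
\bibitem{R97} B.~A. Reed. Tree width and tangles: a new connectivity measure and some applications. In \emph{Surveys in Combinatorics}, 1997.
\bibitem{RS91} N.~Robertson and P.~D. Seymour. Graph minors. X. Obstructions to tree-decomposition. \emph{J. Combin. Theory Ser. B} 52, 1991.
\bibitem{STT88} D.~D. Sleator, R.~E. Tarjan, and W.~P. Thurston. Rotation distance, triangulations, and hyperbolic geometry. \emph{J. Amer. Math. Soc.} 1, 1988.
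\bibitem{W89} R.~Wilber. Lower bounds for accessing binary search trees with rotations. \emph{SIAM J. Comput.} 18, 1989.
\end{thebibliography}

\end{document}
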